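\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate, fullpage}
\usepackage{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\renewcommand{\O}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\hS}{\widehat S}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\hst}{h_{\mathrm{st}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\coker}{coker}

\title[Conductors and base change conductors]{Conductors and base change conductors of abelian varieties in positive characteristic}
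\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an abelian variety over a discretely valued field of characteristic $p>0$ with perfect residue field. Write $f(A)$ for its conductor exponent, $\delta(A)$ for its Swan conductor, $t(A)$ for its toric rank and $c(A)$ for its base change conductor. We prove that $f(A)\le t(A)+40\,c(A)$, and that $\delta(A)\le \frac{8p}{p-1}\,c(A)\le 12\,c(A)$ when $p$ is odd. The constants do not depend on the dimension, and $8p/(p-1)$ is optimal for every odd $p$. This is a conductor--discriminant inequality for arbitrary abelian varieties. As a corollary, the wild conductor of an abelian variety over a function field is at most an absolute constant times its height.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{}
Let $K$ be a field with a normalized discrete valuation $\nu$, valuation ring $R$ and perfect residue field $k$. Let $A$ be an abelian variety of dimension $g$ over $K$, with N\'eron model $\cA$. The conductor exponent of $A$ is
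\[ f(A)=t(A)+2u(A)+\delta(A), \]
where $t(A)$ and $u(A)$ are the toric and unipotent ranks of $\cA_k$ and $\delta(A)$ is the Swan conductor of the $\ell$-adic Tate module. A second invariant comes from differential forms. Suppose that $K$ is complete, and let $L/K$ be a finite separable extension of ramification index $e$ over which $A$ is semistable. If $\cX$ is the N\'eron model of $A_L$, then Chai's base change conductor \cite{Cha} is
\[ c(A)=\frac1e\,\len_{\O_L}\coker\bigl(\Lie\cA\otimes_R\O_L\longrightarrow\Lie\cX\bigr). \]

For an elliptic curve the minimal discriminant satisfies $\nu(\Delta)=12\,c(A)+\max(0,-\nu(j))$. The formula of Ogg and Saito \cite{Ogg,Sai} gives $f(A)\le\nu(\Delta)$, which reads $f(A)\le 12\,c(A)$ in the case of potentially good reduction. Conductor--discriminant inequalities were proved in genus $2$ by Liu \cite{Liu}. In odd residue characteristic they were proved for hyperelliptic curves with rational Weierstrass points by Srinivasan \cite{Sri}, and then for all hyperelliptic curves by Obus and Srinivasan \cite{OS}. Tame cyclic covers of the line are treated in \cite{OSS,Ste}. All of these results rest on the geometry of a regular model of a curve.

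A general abelian variety has no preferred equation, but $12\,c(A)$ still makes sense as the unstable part of its discriminant, and one can ask whether it bounds the conductor. For tori, $c$ is exactly half of the Artin conductor, by Chai, Yu and de Shalit \cite{CY}. For Jacobians it has been compared with Saito's conductor by Halle and Nicaise \cite{HN}, and studied through intersection theory by Eriksson, Halle and Nicaise \cite{EHN}. Global comparisons of conductor and height, with constants depending on $g$, appear in work of Hindry and Pacheco \cite{HP} over function fields and of Pazuki \cite{Paz} over number fields. We know of no earlier bound that covers wild ramification and is uniform in $g$. We prove one in characteristic $p$, which is the case where the Swan conductor is unbounded even for fixed $K$ and $g$.

\begin{thm}\label{main}
Let $K$ be a discretely valued field of characteristic $p>0$ with perfect residue field, and let $A$ be an abelian variety over $K$ of any dimension.
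\begin{enumerate}[\upshape (a)]
\item We have $f(A)\le t(A)+40\,c(A)$.
\item If $p$ is odd, then
\[ \delta(A)\le\frac{8p}{p-1}\,c(A)\le 12\,c(A). \]
For no odd $p$ can $8p/(p-1)$ be replaced by a smaller constant. If $p=2$, then $\delta(A)\le 28\,c(A)$.
\end{enumerate}
\end{thm}

So in odd characteristic the constant $12$ of Ogg's formula bounds the wild conductor in every dimension.

Now let $A$ be an abelian variety over the function field of a smooth projective curve over a perfect field of characteristic $p$. Its height $h(A)$ is the degree of the bundle of invariant differentials of its N\'eron model. Let $\hst(A)\ge0$ be its stable height. We write $f_v,t_v,u_v,\delta_v,c_v$ for the local invariants at a place $v$.

\begin{corollary}\label{global}
We have
\[ \sum_v\delta_v\deg v\le 12\,\bigl(h(A)-\hst(A)\bigr) \]
if $p$ is odd, and the same inequality with $28$ in place of $12$ if $p=2$. For every $p$,
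\[ \sum_v f_v\deg v\le 40\,h(A)+\sum_{v\,:\,u_v>0}t_v\deg v. \]
In particular, the conductor has degree at most $40\,h(A)$ if at each place the reduction is semistable, potentially good or purely additive.
\end{corollary}

The proof uses no regular model. We pass to a Galois extension $L=k((\pi))$ over which $A$ has good reduction, and lift the conjugates of $\pi$ to $W(k)[[y]]$ without changing their mutual distances. A divided difference operator with these nodes then acts on the crystalline cohomology of $\cX$. After inverting $p$, its poles are given exactly by the ramification breaks. Modulo a small power of $p$, its poles are bounded by $c(A)$. The main step is to pass from the first description to the second, for all breaks at once.

Section~\ref{reduction} reduces to potentially good reduction and Section~\ref{tame} disposes of the tame part. After an outline in Section~\ref{strategy}, we lift the Galois action (Section~\ref{lift}), construct the operator (Section~\ref{operator}) and carry out the main step (Section~\ref{integral}). Section~\ref{neron} relates the operator to the N\'eron model, and Section~\ref{comparison} completes the proofs.

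We do not treat mixed characteristic. There the crystal is defined over a divided power ring instead of a regular ring, and the argument of Section~\ref{integral} does not apply as it stands. We also do not expect the constants $40$ and $28$ to be optimal.

\subsection{Notation}
The invariants in Theorem~\ref{main} are not affected by completion or by unramified extension. We therefore assume that $K$ is complete and that $k$ is algebraically closed of characteristic $p$. Put
\[ W=W(k),\qquad S=W[[y]],\qquad \hS=W[1/p][[y]]. \]
The ring $S$ is regular local of dimension $2$. The ring $\hS$ is the completion of its localization at $(y)$, so it is flat over $S$. The $p$-adic valuation $v_p$ satisfies $v_p(p)=1$. The dual of $A$ is $A^\vee$. We use the following two theorems of Overkamp and Suzuki \cite{OvS}.
\begin{itemize}
\item If $E$ is an extension of an abelian variety $B$ by a torus $T$ over $K$, then $c(E)=c(T)+c(B)$. (The definition of $c$ extends to semiabelian varieties.)
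\item We have $c(A^\vee)=c(A)$.
\end{itemize}

\section{Reduction to potentially good reduction}\label{reduction}

\begin{lemma}\label{reduce}
It is enough to prove the inequalities of Theorem~\ref{main} for abelian varieties with potentially good reduction.
\end{lemma}
\begin{proof}
Write $A=E/Y$ by rigid uniformization. Here $Y$ is an \'etale lattice, and $E$ is an extension of an abelian variety $B$ with potentially good reduction by a torus $T$. The formal N\'eron models of $A$ and $E$ have the same identity component \cite[Theorem 2.3]{BX}, over $K$ and over its finite extensions. Hence $c(A)=c(E)=c(T)+c(B)$.

Let $X$ be the rational character group of $T$. Its Artin conductor is $a(X)=2c(T)$ by \cite{CY}. The semisimplified Tate module of $A$ is the sum of that of $B$ and two copies of $X\otimes\Q_\ell$, and its Artin conductor is $f(A)-t(A)$. Therefore
\[ f(A)-t(A)=f(B)+4c(T),\qquad \delta(A)\le\delta(B)+4c(T). \]
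All the constants in the theorem exceed $4$, so the inequalities for $B$ imply those for $A$.
\end{proof}

Until Section~\ref{comparison} we assume that $A$ has potentially good reduction. Let $L_0/K$ be a finite Galois extension over which $A$ has good reduction. Let $L$ be the compositum of $L_0$ with an Artin--Schreier extension whose break is larger than all upper breaks of $L_0/K$. Put $G=\Gal(L/K)$ and $e=|G|$, and write $\O_L=k[[\pi]]$. Let
\[ G_i=\{\sigma\in G:\ord_\pi(\sigma\pi-\pi)\ge i+1\}\qquad(i\ge0) \]
be the ramification groups \cite[Chapter IV]{Ser}, and let $Z$ be the last nontrivial one. By the choice of $L$, the group $Z$ is a $p$-group which acts trivially on $L_0$.

The group $G$ acts semilinearly on the abelian scheme $\cX$ over $\O_L$, and hence $k$-linearly on its special fiber $X_0$. Let $\rho$ be the resulting representation on
\[ V=H^1_{\crys}(X_0/W)[1/p]. \]
It has the same rational-valued character as the $\ell$-adic representation attached to $A$ \cite{ST,KM}. In particular $Z$ acts trivially. Decompose
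\[ V=V^G\oplus\bigoplus_{i\ge0}V_i, \]
where $G_{i+1}$ acts trivially on $V_i$ and $V_i^{G_i}=0$. If $V_i\ne0$, then $Z\subset G_{i+1}$. With $s_i=|G_0|+\dots+|G_i|$, the definition of the conductor gives
\begin{equation}\label{conductor}
f(A)=\dim V_0+f_+,\qquad f_+:=\frac1e\sum_{i\ge1}s_i\dim V_i,\qquad \delta(A)=\frac1e\sum_{i\ge1}(s_i-e)\dim V_i.
\end{equation}
Put $V_{\ge i}=\bigoplus_{l\ge i}V_l$. This is the rational crystalline $H^1$ of the quotient of $X_0$ by the largest abelian subvariety fixed pointwise by $G_i$. In particular its dimension is even.

\section{The tame part}\label{tame}

The next lemma combines Edixhoven's description of tame base change \cite{Edi} with an estimate of the kind used by Tai \cite{Tai}.

\begin{lemma}\label{tamelemma}
We have $\dim V_0\le 12\,c(A)$.
\end{lemma}
\begin{proof}
Let $K'=L^{G_1}$, of degree $n$ over $K$, and let $\cA'$ be the N\'eron model of $A_{K'}$. Choose a generator $\sigma$ of $G/G_1$ and a uniformizer $\pi'$ of $K'$ with $\sigma\pi'=\epsilon\pi'$, where $\epsilon\in k$. Since $p\nmid n$, the module $\Lie\cA'$ has a basis $v_1,\dots,v_g$ with $\sigma v_j=\epsilon^{-m_j}v_j$ and $0\le m_j<n$. The image of $\Lie\cA$ consists of invariants, so it lies in the span of the $\pi'^{m_j}v_j$. Thus $c(A)\ge\sum_j m_j/n$.

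Let $B$ be the abelian quotient of the identity component of $\cA'_k$. Then $\Lie B$ is a quotient of $\Lie\cA'_k$, and the first cohomology of $B$ has the same character as $V^{G_1}$. Fix $b>1$. The primitive $b$-th roots of unity all occur as eigenvalues of $\sigma$ on $V^{G_1}$ with the same multiplicity $\mu_b$. Up to an isogeny of degree prime to $p$, the variety $B$ is the product of its rational isotypic parts. Hence exactly half of these $\mu_b\varphi(b)$ eigenvalues occur on $\Lie B$.

For $b=2$ they contribute $\mu_2/4$ to $\sum m_j/n$. For $b\ge3$ they contribute at least as much as the smallest half would, namely $\mu_b\Sigma_b/2$, where
\[ \Sigma_b=\sum_{a\in(\Z/b)^\times}\|a/b\| \]
and $\|\cdot\|$ is the distance to $\Z$. The sum of $\|a/q\|$ over all $a\in\Z/q$ is $q/4$ for even $q$ and $q/4-1/(4q)$ for odd $q$. M\"obius inversion gives
\[ \Sigma_b=\frac{\varphi(b)}4-\frac14\sum_{q\mid b,\ q\text{ odd}}\frac{\mu(b/q)}q. \]
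The last sum vanishes if $4\mid b$. Otherwise the odd part $b'$ of $b$ is at least $3$, and the sum has absolute value $\prod_{\ell\mid b'}(\ell-1)/b'\le\varphi(b)/3$. So $\Sigma_b\ge\varphi(b)/6$. Every $b>1$ therefore contributes at least $\mu_b\varphi(b)/12$, and $\sum_{b>1}\mu_b\varphi(b)=\dim V_0$.
\end{proof}

\section{Description of the strategy}\label{strategy}

It remains to bound $f_+$ and $\delta(A)$. The difficulty is that the decomposition of $V$ exists only on the special fiber, and only up to isogeny. The variety $A$ may be simple while many of the $V_i$ are nonzero, and we must show that their contributions to $c(A)$ add up.

We shall construct an operator $\Theta$ on the crystalline cohomology of $\cX$ over $S$, with poles along $y=0$. Over $\hS$ the cohomology is constant, so it does decompose. There $\Theta$ has a pole of order proportional to $s_i$ on $V_i$. Its leading coefficient is nilpotent modulo $p$, but the $p$-adic valuation of its determinant is small.

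The trivialization over $\hS$ has unbounded denominators, so we cannot reduce this description modulo $p$. Instead we use the fact that reflexive $S$-modules are free. It shows that the leading terms of integral sections fill a lattice whose index is given by that determinant. This loses only a fixed proportion of each $V_{\ge i}$, and so we can sum over $i$.

\section{Lifting the Galois action}\label{lift}

Identify $S/pS$ with $\O_L$ by sending $y$ to $\pi$. If $\sigma\in G$ and $\sigma\pi=\sum a_n\pi^n$, put
\[ y_\sigma=\sum[a_n]y^n\in S, \]
where the brackets denote Teichm\"uller representatives. Then $y_1=y$, each $y_\sigma/y$ is a unit, and
\begin{equation}\label{distance}
y_\sigma-y_\tau\in y^{\ord_\pi(\sigma\pi-\tau\pi)}S^\times\qquad(\sigma\ne\tau).
\end{equation}
Let $\tilde\sigma$ be the continuous $W$-automorphism of $S$, or of $\hS$, which sends $y$ to $y_\sigma$. These automorphisms need not form a group, and we will never compose them.

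Let $M=H^1_{\crys}(\cX/S)$ be the value on $S$ of the Dieudonn\'e crystal of $\cX$ \cite{BBM}. It is a free $S$-module of rank $2g$ with a connection, and
\[ M/pM=H^1_{\dR}(\cX/\O_L),\qquad M/yM=H^1_{\crys}(X_0/W). \]
The action of $\sigma$ on $\cX$ and the lift $\tilde\sigma$ induce a $\tilde\sigma$-semilinear automorphism $\sigma_M$ of $M$, compatible with the connection. Modulo $p$ it is the natural action on de Rham cohomology, and modulo $y$ it is $\rho(\sigma)$. It preserves the free submodule
\[ M'=\ker\bigl(M\to H^1(\cX,\O_\cX)\bigr)\supset pM. \]

\begin{lemma}\label{constant}
There is an identification $M\otimes_S\hS=M'\otimes_S\hS=V\otimes\hS$ which is the identity modulo $y$ and under which $\sigma_M=\rho(\sigma)\otimes\tilde\sigma$ for all $\sigma\in G$.
\end{lemma}
\begin{proof}
The ring $\hS$ is a power series ring over a field of characteristic zero. So every element of $V$ extends uniquely to a horizontal section of $M\otimes\hS$, and these sections give a trivialization. The map $\sigma_M$ sends horizontal sections to horizontal sections and acts by $\rho(\sigma)$ on their values at $y=0$.
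\end{proof}

\section{Construction of the difference operator}\label{operator}

Fix an integer $d$ with $1\le d\le p-1$. Choose a subset $\Sigma'\subset G\smallsetminus\{1\}$ which meets every coset of $Z$ in exactly $d|Z|/p$ elements. Put
\[ \Sigma=\Sigma'\cup\{1\},\qquad N=|\Sigma'|=\frac{de}p,\qquad n_i=\frac{ds_i}p. \]
We use $n_i$ only when $V_i\ne0$, in which case it is a positive integer. It increases strictly with $i$. Let $h(Y)=\prod_{\sigma\in\Sigma}(Y-y_\sigma)$. By \eqref{distance}, the elements $h'(y_\sigma)$ with $\sigma\in\Sigma$ are units of $S[1/y]$. Define $W$-linear operators on $S[1/y]$ and on $M[1/y]$ by
\[ \theta=\sum_{\sigma\in\Sigma}\frac{1}{h'(y_\sigma)}\,\tilde\sigma,\qquad \Theta=\sum_{\sigma\in\Sigma}\frac{1}{h'(y_\sigma)}\,\sigma_M. \]

\begin{lemma}\label{scalar}
We have $\theta(S)\subset S$, and $\theta(y^aS)\subset y^{a-N}S$ for every $a\in\Z$.
\end{lemma}
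\begin{proof}
The element $\theta(y^a)$ is the divided difference of $Y^a$ at the $N+1$ nodes $y_\sigma$. It is a homogeneous Laurent polynomial of degree $a-N$ in the nodes with integer coefficients, and it is a polynomial if $a\ge0$. The lemma follows by linearity and continuity.
\end{proof}

The leading coefficients of $\Theta$ will be the following character sums.

\begin{lemma}\label{gauss}
Let $H\subset k$ be a nonzero finite additive subgroup. Choose lifts $b_\eta\in W$ of its elements $\eta$, with $b_0=0$. Let $q\ge1$ be a power of $p$, and put
\[ r_\eta=\Res_{T=b_\eta}\frac{dT}{T\prod_{\eta'\in H}(T-b_{\eta'})^{dq}}\in W. \]
Then $v_p\bigl(\sum_\eta r_\eta\psi(\eta)\bigr)=d/(p-1)$ for every nontrivial character $\psi$ of $H$.
\end{lemma}
\begin{proof}
The polynomial $\prod_{\eta\in H}(T-\eta)$ is additive, with linear coefficient $\lambda\ne0$. At $T=\eta+\epsilon$, its $dq$-th power is $(\lambda\epsilon)^{dq}(1+O(\epsilon^{(p-1)q}))$. Since $d\le p-1$, we get
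\[ r_\eta\equiv(-1)^{dq-1}\lambda^{-dq}\eta^{-dq}\pmod p\qquad(\eta\ne0). \]

Write $\psi=\zeta^\chi$, where $\zeta$ is a primitive $p$-th root of unity and $\chi\colon H\to\F_p$ is surjective. The map $\chi$ is given by an additive polynomial $\chi(T)$ of degree $|H|/p$, whose roots are the elements of $\ker\chi$. Let $\mu\ne0$ be its linear coefficient. For $z\in\F_p^\times$ we have
\[ \sum_{\chi(\eta)=z}\frac1{\eta-T}=\frac{\mu}{z-\chi(T)}. \]
Comparing coefficients of $T^{d-1}$ gives $\sum_{\chi(\eta)=z}\eta^{-d}=\mu^dz^{-d}$. It follows that
\[ \sum_{\eta\ne0}\eta^{-dq}\chi(\eta)^a=\mu^{dq}\sum_{z\in\F_p^\times}z^{a-d}\qquad(a\ge1). \]
This vanishes for $1\le a<d$ and is nonzero for $a=d$.

The residues $r_\eta$ have sum zero. Taking $\chi(\eta)\in\{0,\dots,p-1\}$, we therefore have
\[ \sum_\eta r_\eta\psi(\eta)=\sum_{a=1}^{p-1}(\zeta-1)^a\sum_{\eta\ne0}r_\eta\binom{\chi(\eta)}a. \]
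The inner sum is divisible by $p$ for $a<d$ and is a unit for $a=d$. So the term $a=d$ has valuation $d/(p-1)\le1$, and all other terms have larger valuation.
\end{proof}

\begin{prop}\label{poles}
Let $m\in M$ have image $\bar m\in V$, and regard $\Theta m$ as an element of $V\otimes\hS[1/y]$.
\begin{enumerate}[\upshape (a)]
\item Its $V^G$-component has no pole, and its $V_i$-component has a pole of order at most $n_i$.
\item For $i\ge1$ the coefficient of $y^{-n_i}$ in its $V_i$-component is $\beta_i(\bar m_i)$. Here $\bar m_i$ is the $V_i$-component of $\bar m$, and $\beta_i$ is an automorphism of $V_i$, independent of $m$, with
\[ v_p(\det\beta_i)=\frac{d}{p-1}\dim V_i. \]
\end{enumerate}
\end{prop}
\begin{proof}
Write $m=\sum_{a\ge0}m_ay^a$ with $m_a\in V$ and $m_0=\bar m$. By Lemma~\ref{constant},
\[ \Theta m=\sum_{a\ge0}\sum_{\sigma\in\Sigma}\frac{y_\sigma^a}{h'(y_\sigma)}\,\rho(\sigma)m_a. \]
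The assertion about $V^G$ follows from Lemma~\ref{scalar}. Fix $i$ with $V_i\ne0$. On $V_i$ the map $\rho(\sigma)$ depends only on the coset $C=\sigma G_{i+1}$, so we must estimate
\[ I(C,a)=\sum_{\sigma\in\Sigma\cap C}\Res_{Y=y_\sigma}\frac{Y^a\,dY}{h(Y)}. \]

Choose $\tau$ with $C\subset\tau G_i$, taking $\tau=1$ if $C\subset G_i$, and substitute $Y=y_\tau+y^{i+1}T$. Then $Y-y_\sigma=y^{w(\sigma)}l_\sigma(T)$, where $l_\sigma\in S[T]$ and
\[ w(\sigma)=\#\{l:0\le l\le i,\ \sigma\in\tau G_l\}. \]
By \eqref{distance}, the polynomials $l_\sigma$ have the following form.
\begin{itemize}
\item If $\sigma\notin\tau G_i$, then $l_\sigma$ is congruent modulo $y$ to a constant in $W^\times$.
\item If $\sigma\in\tau G_i$, then $l_\sigma=T-\tilde b_\sigma$ with $\tilde b_\sigma\in S$. The difference $\tilde b_\sigma-\tilde b_{\sigma'}$ lies in $yS$ if $\sigma G_{i+1}=\sigma'G_{i+1}$, and is a unit otherwise.
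\end{itemize}
Each $\tau G_l$ with $l\le i$ is a union of cosets of $Z$, so $\sum_{\sigma\in\Sigma'}w(\sigma)=n_i$. Hence
\[ \frac{Y^a\,dY}{h(Y)}=y^{-n_i}\,y^{\,i+1-w(1)}\,\frac{Y^a\,dT}{h_1(T)h_2(T)},\qquad h_1=\prod_{\sigma\in\Sigma\cap C}l_\sigma,\quad h_2=\prod_{\sigma\in\Sigma\smallsetminus C}l_\sigma. \]
The polynomial $h_1$ is monic and $h_2$ is invertible in $S[T]/(h_1)$. The sum of the residues of $Y^a\,dT/(h_1h_2)$ at the roots of $h_1$ is the coefficient of $T^{\deg h_1-1}$ in the class of $Y^a/h_2$ in that ring. So it lies in $y^aS$, and its formation commutes with reduction modulo $y$. Thus $I(C,a)\in y^{a-n_i}S$, with at least one more factor $y$ if $C\not\subset G_i$. This proves (a). It also shows that only the terms with $a=0$ and $C\subset G_i$ contribute to the coefficient of $y^{-n_i}$.

Suppose that $i\ge1$ and $\tau=1$. The map $\sigma\mapsto(\sigma\pi-\pi)/\pi^{i+1}\bmod\pi$ identifies $H=G_i/G_{i+1}$ with an additive subgroup of $k$, and the elements $\tilde b_\sigma\bmod y$ are lifts $b_\eta$ of its elements. Each coset of $G_{i+1}$ contains $dq$ elements of $\Sigma'$, where $q=|G_{i+1}|/p$. The node $y_1$ gives one further factor $T$. So the coefficient in question is $\beta_i(\bar m_i)$ with
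\[ \beta_i=\kappa\sum_{\eta\in H}r_\eta\,\rho(\eta), \]
where $\kappa\in W^\times$ and the $r_\eta$ are as in Lemma~\ref{gauss}. Only nontrivial characters of $H$ occur in $V_i$, so that lemma gives (b).
\end{proof}

\section{Integral leading terms}\label{integral}

Let $\Lambda$ be either $M$ or $M'$, and put $\Lambda_0=\Lambda/y\Lambda$, a lattice in $V$. Let $\Lambda_W\subset\Lambda$ be the $W$-span of an arbitrary $S$-basis, so that $\Lambda_W\to\Lambda_0$ is bijective. Write $S\,\Theta(\Lambda_W)$ for the $S$-submodule of $\Lambda[1/y]$ generated by $\Theta(\Lambda_W)$.

\begin{prop}\label{key}
Let $i\ge1$ with $V_i\ne0$. The image of
\[ \Lambda\cap y^{n_i}S\,\Theta(\Lambda_W) \]
in $\Lambda_0$ contains a sublattice of $\Lambda_0\cap V_{\ge i}$ of colength $\frac{d}{p-1}\dim V_{\ge i}$.
\end{prop}
\begin{proof}
Let $r=\dim V_{\ge i}$. Choose $m_1,\dots,m_r\in\Lambda_W$ whose images $\bar m_a$ form a basis of $\Lambda_0\cap V_{\ge i}$. Let $P$ be the $S$-span of the elements $y^{n_i}\Theta m_a$, and put $P'=P\cap\Lambda$.

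We first describe these modules over $\hS$. Write $V=V_{\ge i}\oplus V''$ with $V''=V^{G_i}$. Let $\beta=\bigoplus_{l\ge i}\beta_l$, and let $D$ be the endomorphism of $V_{\ge i}\otimes\hS$ which is multiplication by $y^{n_l-n_i}$ on $V_l\otimes\hS$. By Proposition~\ref{poles},
\[ y^{n_i}\Theta m_a=(D^{-1}x_a,\ yz_a), \]
where $z_a\in V''\otimes\hS$, and $x_a\in V_{\ge i}\otimes\hS$ is congruent to $\beta(\bar m_a)$ modulo $y$. The $x_a$ form a basis of $V_{\ge i}\otimes\hS$, so $P$ is free of rank $r$. Let $\phi$ be the $\hS$-linear map with $\phi(x_a)=z_a$. Then $P\otimes\hS$ consists of the pairs $(w,y\phi(Dw))$ for which $Dw$ has no pole. By flatness,
\begin{equation}\label{graph}
P'\otimes\hS=(P\otimes\hS)\cap(V\otimes\hS)=\{(w,\,y\phi(Dw)):w\in V_{\ge i}\otimes\hS\}.
\end{equation}
In particular, the image of $P'$ in $\Lambda_0$ lies in $V_{\ge i}$.

Next, $P/P'$ embeds in $\Lambda[1/y]/\Lambda$, on which $p$ is injective. So $P/P'$ is zero or has positive depth, and $P'$ has depth $2$. Since $S$ is regular of dimension $2$, the module $P'$ is free. Moreover $P'[1/y]=P[1/y]$. The matrix which expresses a basis of $P'$ in terms of the given basis of $P$ therefore has determinant in $y^bS^\times$ for some $b$.

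Project this basis of $P'$ to $V_{\ge i}\otimes\hS$, and take its determinant with respect to $\bar m_1,\dots,\bar m_r$. The result lies in
\[ S^\times\cdot y^b(\det D)^{-1}\bigl(\det\beta+y\hS\bigr). \]
By \eqref{graph} it is a unit of $\hS$, so $y^b=\det D$. Now set $y=0$. We find that the image of $P'$ has colength $v_p(\det\beta)=dr/(p-1)$ in $\Lambda_0\cap V_{\ge i}$.
\end{proof}

\section{The difference operator and the N\'eron model}\label{neron}

We apply Proposition~\ref{key} twice. De Rham cohomology gives the optimal bound for $\delta(A)$ when $p$ is odd. The formal group gives a bound for $f_+$ for every $p$.

\subsection{De Rham cohomology}
Put $H_L=M/pM$. This is an $\O_L$-lattice in $H^1_{\dR}(A/K)\otimes_KL$, and $G$ acts on that space through its action on $L$. The next lemma uses the construction of Mazur and Messing \cite[Chapter I]{MM}.

\begin{lemma}\label{derham}
There are an $R$-lattice $H_K\subset H^1_{\dR}(A/K)$, a basis $h_1,\dots,h_{2g}$ of $H_K\otimes_R\O_L$ and integers $a_1,\dots,a_{2g}$ such that the $\pi^{a_l}h_l$ form a basis of $H_L$ and $\sum_l|a_l|\le 2e\,c(A)$.
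\end{lemma}
\begin{proof}
Let $\mathcal B$ be the N\'eron model of $A^\vee$. Over a discrete valuation ring, a biextension by $\mathbb G_m$ of the generic fibers of two smooth commutative group schemes with connected fibers extends uniquely \cite[Expos\'e VIII, 7.1]{SGA}. So the Poincar\'e biextension extends to $\cA^0\times\mathcal B^0$, and its base change to $\O_L$ is the pullback of the Poincar\'e biextension of $\cX\times\cX^\vee$.

A point of $\mathcal B^0$ thus gives an extension of $\cA^0$ by $\mathbb G_m$. The pairs consisting of such a point and a splitting of the associated sequence of Lie algebras form a smooth group scheme. Let $H_K$ be its Lie algebra. There is an exact sequence
\[ 0\longrightarrow(\Lie\cA)^*\longrightarrow H_K\longrightarrow\Lie\mathcal B\longrightarrow0. \]
For an abelian scheme this construction gives the first de Rham cohomology \cite[Chapter I, \S4]{MM}. So $H_K$ is a lattice in $H^1_{\dR}(A/K)$, and the same construction for $\cX$ gives $H_L$.

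Let $H''\subset H_L$ be the preimage of $\Lie\mathcal B\otimes\O_L\subset\Lie\cX^\vee$. It has colength $e\,c(A^\vee)=e\,c(A)$ in $H_L$. Pulling back splittings along $\cA^0\otimes\O_L\to\cX$ gives an inclusion $H''\subset H_K\otimes\O_L$. Its colength is that of $(\Lie\cX)^*$ in $(\Lie\cA)^*\otimes\O_L$, which is $e\,c(A)$. The lemma now follows from the theory of elementary divisors.
\end{proof}

\begin{prop}\label{swan}
If $p$ is odd, then $\delta(A)\le\frac{8p}{p-1}\,c(A)$.
\end{prop}
\begin{proof}
Take $d=(p-1)/2$ and $\Lambda=M$. Let $\Lambda_W$ be spanned by lifts of the basis $\pi^{a_l}h_l$ of $H_L$. Let $U$ be the $L$-linear endomorphism of $H_L\otimes L$ which agrees with the reduction of $\Theta$ on this basis, and let $b_1\le b_2\le\dotsb$ be the $\pi$-adic valuations of its elementary divisors with respect to $H_L$.

The module $H_K\otimes\O_L$ has a $G$-invariant basis. So Lemma~\ref{scalar} gives
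\[ U(\pi^{a_l}h_l)\in\pi^{a_l-N}H_K\otimes\O_L. \]
The $(l',l)$ entry of $U$ thus has valuation at least $a_l-a_{l'}-N$. Every $s\times s$ minor then has valuation at least $-sN-\sum|a_l|$, and we obtain
\begin{equation}\label{lower}
b_1+\dots+b_s\ge-sN-2e\,c(A).
\end{equation}

Let $i\ge1$ with $V_i\ne0$. The number of $l$ with $b_l\le-n_i$ is the dimension of the image of $H_L\cap\pi^{n_i}U(H_L)$ in $H_L/\pi H_L$. The lattice given by Proposition~\ref{key} has colength $\frac12\dim V_{\ge i}$ in a direct summand of $\Lambda_0$ of rank $\dim V_{\ge i}$. So this number is at least $\frac12\dim V_{\ge i}$. As this holds for all such $i$, for $s=\frac12\dim V_{\ge1}$ we get
\[ b_1+\dots+b_s\le-\frac12\sum_{i\ge1}n_i\dim V_i=-sN-\frac{de}{2p}\,\delta(A), \]
using \eqref{conductor}. Together with \eqref{lower} this gives $\delta(A)\le(4p/d)\,c(A)$.
\end{proof}

\subsection{The formal group}
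We use the description of crystalline classes by their formal primitives, as in Katz \cite[\S5]{Kat}. Let $\widetilde U$ be a smooth $p$-adic formal $S$-scheme. The hypercohomology of the complex
\[ p\O_{\widetilde U}\longrightarrow\Omega^1_{\widetilde U/S}\longrightarrow\Omega^2_{\widetilde U/S}\longrightarrow\dotsb \]
is the crystalline cohomology of its reduction modulo $p$, with coefficients in the divided power ideal \cite[Theorem 7.2]{BO}. It is therefore functorial for morphisms of the reductions, including those that lie over an automorphism $\tilde\sigma$ of $S$. On affine open sets the induced map is pullback along any lift. For a formal abelian scheme $\widetilde\cX$ lifting $\cX$, the first hypercohomology group is $M'$.

Fix an integer $j\ge0$. For variables $\xi=(\xi_1,\dots,\xi_g)$, let $\cP(\xi)$ be the $S$-module of polynomials in $\xi$ of degree at most $p^j$, without constant term, with coefficients in $S[1/p]/pS$. Multiplication by $y$ is injective on $\cP(\xi)$. We filter $\cP(\xi)$ by the order of vanishing at $\xi=0$.

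A morphism $\Spf\O_L[[\xi]]\to\cX$ which preserves the origin defines an $S$-linear map $M'\to\cP(\xi)$, as follows. Pull a class back along a pointed lift, to get a closed form modulo $p\,dS[[\xi]]$. Then take the primitive which vanishes at the origin, and truncate it. The result does not depend on the lift, by Taylor's formula and the fact that $p^n/n!\in pW$ for $n\ge1$.

Apply this first to formal coordinates $x$ along the zero section of $\cX$, and let $Q\subset\cP(x)$ be the image of $M'$. Apply it next to formal coordinates $\xi$ along the zero section of $\cA$, defined over $R$, using the morphism $\cA\otimes\O_L\to\cX$. We obtain a map $\Phi\colon M'\to\cP(\xi)$, which factors through a map $\iota\colon Q\to\cP(\xi)$. The morphism $\cA\otimes\O_L\to\cX$ is $G$-equivariant and $G$ fixes $\xi$. By functoriality,
\begin{equation}\label{equivariant}
\Phi\circ\sigma_M=\tilde\sigma\circ\Phi,
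\end{equation}
where $\tilde\sigma$ acts on the coefficients.

\begin{lemma}\label{formal}\hfill
\begin{enumerate}[\upshape (a)]
\item The graded piece $\operatorname{gr}^nQ$ equals $\bigoplus_l\O_L\,x_l^n$ for $n\in\{1,p,\dots,p^j\}$, and is zero for all other $n$.
\item The map $\iota$ is injective, and the $y$-power torsion of its cokernel has length at most $(1+p+\dots+p^j)\,e\,c(A)$.
\item The image of $(M'/yM')\cap V_{\ge i}$ in $Q/yQ$ has length at least $\frac{j+1}2\dim V_{\ge i}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $F(x)$ be the formal primitive of a class in $M'$. The pullback of such a class under addition is the sum of its pullbacks under the two projections. So
\[ F(x\oplus x')\equiv F(x)+F(x')\pmod{pS[[x,x']]}, \]
where $\oplus$ is the formal group law of $\widetilde\cX$. The lowest homogeneous part $F_n$ of $F$ modulo $pS[[x]]$ is then additive modulo $pS$. Its mixed monomials must have coefficients in $pS$. For $n>1$, the binomial coefficients $\binom na$ with $0<a<n$ generate $p\Z_p$ if $n$ is a power of $p$, and $\Z_p$ otherwise. Hence $n$ is a power of $p$ and $F_n\in\bigoplus_l(S/pS)\,x_l^n$. For $n=1$ this holds because $dF$ is integral.

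Conversely, take the invariant differentials on a lift of the Frobenius twist $\cX^{(p^a)}$, and pull their classes back by the Frobenius morphism $\cX\to\cX^{(p^a)}$. This gives elements of $M'$ whose primitives have leading terms $x_1^{p^a},\dots,x_g^{p^a}$.

(b) Let $J$ be the matrix of $\Lie\cA\otimes\O_L\to\Lie\cX$, so that $\ord_\pi\det J=e\,c(A)$. In degree $p^a$, the map $\iota$ sends $\bigoplus\O_Lx_l^{p^a}$ to $\bigoplus\O_L\xi_l^{p^a}$ by the matrix of $p^a$-th powers of the entries of $J$. This map is injective, with cokernel of length $p^ae\,c(A)$. So $\iota$ is injective, and its cokernel is filtered by the cokernels of the graded maps. The modules $S[1/p]/pS$ and $S[1/p]/S$ have no $y$-torsion, so the graded cokernels have no further $y$-torsion.

(c) The same construction over $W$ attaches to every abelian variety $Y$ over $k$ a module $Q(Y)$. By the proof of (a) it has length $(j+1)\dim Y$. The map $M'/yM'\to Q(X_0)$ factors through $Q/yQ$. Let $Y$ be the quotient of $X_0$ whose cohomology is $V_{\ge i}$, as in Section~\ref{reduction}. The morphism $X_0\to Y$ is smooth, so $Q(Y)\to Q(X_0)$ is injective on graded pieces, and hence injective. Its image lies in the image of $(M'/yM')\cap V_{\ge i}$.
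\end{proof}

\begin{prop}\label{wild}
We have $f_+\le 28\,c(A)$.
\end{prop}
\begin{proof}
Identify $Q$ with its image in $\cP=\cP(\xi)$. For $n\ge1$, let $\ell_n$ be the length of the image of $Q\cap y^n\cP$ in $Q/yQ$. The sequence $\ell_n$ is nonincreasing. Multiplication by $y^n$ identifies that image with $(\cP\cap y^{-n}Q)/(\cP\cap y^{1-n}Q)$. So Lemma~\ref{formal}(b) gives
\begin{equation}\label{upper}
\sum_{n\ge1}\ell_n\le(1+p+\dots+p^j)\,e\,c(A).
\end{equation}

By \eqref{equivariant} we have $\Phi\circ\Theta=\theta\circ\Phi$ after inverting $y$. By Lemma~\ref{scalar} the operator $\theta$ preserves $\cP$. Hence $\Phi$ maps $y^nS\,\Theta(M')$ into $y^n\cP$. Proposition~\ref{key} for $\Lambda=M'$ and Lemma~\ref{formal}(c) now give
\[ \ell_{n_i}\ge\gamma\dim V_{\ge i},\qquad\gamma=\frac{j+1}2-\frac d{p-1}, \]
for every $i\ge1$ with $V_i\ne0$. Summing over $n$, we get
\[ \sum_{n\ge1}\ell_n\ge\gamma\sum_{i\ge1}n_i\dim V_i=\frac{\gamma de}p\,f_+. \]
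If $\gamma>0$, this and \eqref{upper} give $f_+\le C\,c(A)$ with $C=p(1+p+\dots+p^j)/(\gamma d)$.

For $p=2$, take $d=1$ and $j=2$, so that $C=28$. For $p=3$, take $d=1$ and $j=1$, so that $C=24$. For $p\ge5$, take $j=0$ and let $d$ be whichever of $(p\pm1)/4$ is an integer. Then $d(p-1-2d)\ge(p+1)(p-3)/8$, and so
\[ C\le\frac{16p(p-1)}{(p+1)(p-3)}<28. \qedhere \]
\end{proof}

\section{Comparison of the two conductors}\label{comparison}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{reduce} we may assume that $A$ has potentially good reduction. Equation \eqref{conductor}, Lemma~\ref{tamelemma} and Proposition~\ref{wild} give
\[ f(A)=\dim V_0+f_+\le 12\,c(A)+28\,c(A). \]
This proves (a). The inequalities in (b) are Proposition~\ref{swan} for odd $p$, and $\delta(A)\le f_+\le28\,c(A)$ for $p=2$.

It remains to prove optimality. Let $p=2g+1$ be an odd prime, let $K=k((z))$, and let $m=2pn-1$ with $n\ge1$. Let $A$ be the Jacobian of the curve
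\[ w^2=x^p-x+z^{-m}. \]
Over an Artin--Schreier extension with break $m$, a translation of $x$ turns this into the constant curve $w^2=x^p-x$. The Galois group acts on that curve by translations of $x$, with rational quotient. So $\delta(A)=2gm$. A translation acts unipotently on the forms $x^{l-1}dx/w$ with $1\le l\le g$. Their wedge product therefore generates the invariant volume forms on the model with good reduction.

Put $X=z^{2n}x$ and $Y=z^{pn}w$. The equation becomes $Y^2=X^p-z^{2n(p-1)}X+z$. It defines a normal Weierstrass model with integral special fiber. The point at infinity gives a morphism from the smooth locus of this model to $\cA$. So the invariant differentials of $\cA$ lie in the $R$-span of the forms
\[ X^{l-1}dX/Y=z^{-n(p-2l)}\,x^{l-1}dx/w\qquad(1\le l\le g). \]
It follows that $c(A)\le n\sum_{l=1}^g(p-2l)=ng^2$. Hence $\delta(A)/c(A)\ge2(2pn-1)/(ng)$, which tends to $4p/g=8p/(p-1)$ as $n\to\infty$.
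\end{proof}

\begin{remark}
A tame extension $K_n/K$ of degree $n$ multiplies $\delta(A)$ by $n$. In Theorem~\ref{main}(b) one may therefore replace $c(A)$ by $\inf_n c(A_{K_n})/n$, the wild part of the base change conductor \cite{HN,EHN}. Also, since $t(A)+2u(A)\le2g$, we have $f(A)\le2g+12\,c(A)$ for odd $p$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{global}]
We may assume that the constant field is algebraically closed. By the definitions, $h(A)-\hst(A)=\sum_vc_v$. So the first assertion follows from Theorem~\ref{main}(b). Theorem~\ref{main}(a) gives $\sum_v(f_v-t_v)\le40\,(h(A)-\hst(A))$. It is therefore enough to show that
\begin{equation}\label{toric}
\sum_{v\,:\,u_v=0}t_v\le22\,\hst(A).
\end{equation}

We use the function field form of the height formula of de Jong and Shokrieh \cite[Theorem A and \S1]{dJS}. It implies that a semistable principally polarized abelian variety $B$ satisfies $h(B)\ge\sum_vI_v$. Here $I_v$ is the mean squared distance to the period lattice at $v$, for the metric given by the monodromy pairing. (For an elliptic curve, $I_v=\nu_v(\Delta)/12$.)

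By Zarhin's trick, $B=(A\times A^\vee)^4$ is principally polarized. We have $\hst(B)=8\hst(A)$, since the stable height is invariant under duality \cite[Chapitre IX]{MB}. Let $v$ be a place with $u_v=0$ and $t_v>0$. The period lattice of $B$ at $v$ is integral of rank $r=8t_v$, so its covolume is at least $1$. Comparing its Voronoi cell with a ball of volume $1$, and using $r\ge8$, we get
\[ I_v\ge\frac r{r+2}\cdot\frac{\Gamma(r/2+1)^{2/r}}{\pi}\ge\frac45\cdot\frac r{2\pi\exp(1)}\ge\frac r{22}, \]
where $\pi$ now denotes the real number. A base change multiplies the monodromy pairing by the ramification index. Applying the inequality of de Jong and Shokrieh over an extension where $B$ is semistable, we obtain \eqref{toric}.
\end{proof}

\end{document}
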